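\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\E{\mathop\mathbb{E}\nolimits}
\def\Var{\mathop{\rm Var}\nolimits}
\def\Jo{\bar J^{\rm opt}}
\def\Jr{\bar J^{\rm relax}}
\def\Jm{\bar J^{\rm mw}}
\def\Ee{\bar E^{\rm erg}}
\def\be{b^{\rm erg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Uniformly Near-optimal Policy for Hard-deadline Scheduling over Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sending $B$ bits within $T$ slots over a fading channel, with causal knowledge of the channel gain $g$, at minimum expected energy. Lee and Jindal proved that a boundary-relaxed scheduler is optimal as $B\to\infty$ with $T$ fixed, provided that $g$ has a continuous density on a compact interval. They proposed a different scheduler for large $T$. We give a single explicit scheduler whose decisions and per-slot energy converge to the optimal ones whenever $B+T\to\infty$, for every fading distribution with $\E[1/g]<\infty$ and finite ergodic capacity. For log-concave fading, its total energy is within a constant of the optimum for all $B$ and $T$, and the gap vanishes uniformly in $T$ as $B/T$ tends to zero or to infinity. We also determine the exact coefficient of the $\log T$ energy penalty caused by the deadline, and characterize the distributions for which the ergodic bound is uniformly tight. Finally, we show that the scheduler previously proposed for large $T$ is not asymptotically optimal.
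\end{abstract}

\section{Introduction}

A transmitter that faces a hard deadline saves energy by waiting for a strong channel, but it must send whatever remains in the last slot. With the Shannon energy-bit relation the price of this remainder is exponential in its size, so even very unlikely runs of bad channels affect the expected energy. The resulting dynamic program has no known closed-form solution.

Lee and Jindal \cite{LJ} studied this problem in three limits of the packet size $B$ and the deadline $T$, with one scheduler for each. Their large-$B$ theorems keep $T$ fixed and require a continuous fading density on a compact subinterval of $(0,\infty)$. Their large-$T$ theorem keeps the rate $B/T$ fixed. We replace these two regimes by the single condition $B+T\to\infty$. Our scheduler recomputes the waterfilling level in each slot after adding a specific margin to the remaining rate. We show that:
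\begin{itemize}
\item The scheduler is asymptotically optimal, in policy and in per-slot energy, however $B+T$ tends to infinity. This requires only that the problem be feasible and the ergodic capacity finite (Theorem \ref{thm:all}).
\item For log-concave fading, its \emph{total} excess energy over the optimum is bounded by one constant for all $B$ and $T$. The excess tends to zero, uniformly in $T$, at both high and low rates (Theorem \ref{thm:gap}).
\item Under a mild tail condition, the ratio of its energy to the optimum tends to one as $B+T\to\infty$, even if $B/T\to0$ (Theorem \ref{thm:ratio}).
\item At a fixed rate, the optimal energy exceeds the ergodic bound by an explicit multiple of $\log T$, and the scheduler attains this multiple. This requires that the gain have no atom at the waterfilling cutoff (Theorem \ref{thm:log}).
\end{itemize}

We also remove the density and support assumptions from the large-$B$ theorems of \cite{LJ} (Theorem \ref{thm:relax}), and we show that the optimality claim of \cite[Theorem 5]{LJ} is incorrect (Proposition \ref{prop:erg}). All references to \cite{LJ} are to its arXiv version of 2009.

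\subsection{Prior Work}

The dynamic program is due to Fu, Modiano and Tsitsiklis \cite{Fu}. The boundary-relaxed and one-shot schedulers were introduced in \cite{LJ09} and analyzed in \cite{LJ}. The one-shot scheduler is optimal as $B\to0$ with $T$ fixed \cite[Theorem 4]{LJ}, which is the one limit not covered by $B+T\to\infty$. The dual problem of maximizing rate under an energy budget is treated in \cite{Negi,Caire}. Adapting the water level to the queue appears as a heuristic in \cite{Uysal}.

Re-solving a deterministic relaxation is a standard method in revenue management. For dynamic pricing, Jasin \cite{Jasin} proved an $O(\log T)$ loss relative to the relaxation. Wang and Wang \cite{WW} proved a matching lower bound, and an $O(1)$ loss relative to the optimal policy. Related logarithmic and constant bounds appear in \cite{Bray,MNL}.\footnote{A 2026 working paper entitled ``Online resource allocation: Logarithmic corrections and constant optimality gaps'' is cited in \cite{CW}. We have not seen its text.} From \cite{Jasin,WW} we take the idea of following the remaining rate as a martingale until it leaves a window. The theorems of \cite{WW} assume bounded noise and a smooth reward on a compact range, and their constants depend on the rate. They do not apply to an unbounded exponential cost, and they give no uniformity as the rate tends to zero or infinity. Our lower bounds use martingale multipliers, which are a case of information relaxation duality \cite{BSS}.

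\section{Problem Setup}

We use the model of \cite{LJ}, with information measured in nats. Slots are numbered $t=T,\dots,1$. The gains $g_t>0$ are i.i.d.\ copies of a non-constant random variable $g$. In slot $t$ the scheduler knows $g_T,\dots,g_t$ and the number $\beta_t$ of unserved bits, with $\beta_T=B$. It sends $b_t\in[0,\beta_t]$ bits at energy
\[
\kappa(b_t,g_t)=\frac{e^{b_t}-1}{g_t},
\]
and it must take $b_1=\beta_1$. We assume
\begin{equation}\label{eq:standing}
\nu_1=\E[1/g]<\infty,\qquad \mu=\E[\log g]<\infty .
\end{equation}
The first condition is the feasibility assumption of \cite{LJ}. The second says that the ergodic capacity is finite, and it is needed for waterfilling to be defined. Put
\[
\nu_t=\big(\E[g^{-1/t}]\big)^t,\qquad G_t=(\nu_1\nu_2\cdots\nu_t)^{1/t}.
\]
Both sequences decrease to $\nu_\infty=e^{-\mu}$.

\section{Optimal \& Suboptimal Schedulers}

\subsection{The Optimal Scheduler}

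The optimal expected costs satisfy $\Jo_1(\beta)=\nu_1(e^\beta-1)$ and
\[
\Jo_t(\beta)=\E\Big[\min_{0\le b\le\beta}\big\{\kappa(b,g)+\Jo_{t-1}(\beta-b)\big\}\Big].
\]
They are convex by induction. We denote the minimizer by $b^{\rm opt}_t(\beta,g)$.

\subsection{The Boundary-relaxed Scheduler}

If the constraint $0\le b\le\beta$ is dropped, the value of the program becomes \cite{LJ09}
\[
\bar U_t(\beta)=tG_te^{\beta/t}-t\nu_1 .
\]
In particular $\bar U_t\le\Jo_t$. The relaxed minimizer is $\frac{t-1}{t}\log(gG_{t-1}e^{\beta/(t-1)})$, and truncating it gives the boundary-relaxed scheduler
\begin{equation}\label{eq:relax}
b_t^{\rm relax}(\beta,g)=\min\Big\{\beta,\ \frac{t-1}{t}\log^+\big(gG_{t-1}e^{\beta/(t-1)}\big)\Big\},\qquad t\ge2 .
\end{equation}
Its expected cost is $\Jr_t$.

\subsection{The Delay-constrained Ergodic Scheduler}

For an average rate $x>0$, waterfilling sends $\be(x,g)=\log^+(W(x)g)$ bits, where the water level $W(x)$ is determined by $\E[\be(x,g)]=x$. Define
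\[
p(x)=\Pr\{W(x)g>1\},\qquad p_+(x)=\Pr\{W(x)g\ge1\},\qquad a(x)=\frac{x}{p(x)} .
\]
Thus $a(x)$ is the mean number of bits in a slot that is used. The function $L=\log W$ is the inverse of the convex function $\ell\mapsto\E(\ell+\log g)^+$. It is therefore strictly increasing and concave, with left derivative $1/p$ and right derivative $1/p_+$. The mean energy of waterfilling is
\[
\Ee(x)=\E\big(W(x)-1/g\big)^+=\int_0^xW(u)\,du .
\]
By convexity, $n$ slots that carry $z$ bits on average cost at least $n\Ee(z/n)$. This gives the ergodic bound
\begin{equation}\label{eq:ergbound}
\Jo_T(B)\ge T\Ee(B/T).
\end{equation}

For $B=rT$, the delay-constrained ergodic scheduler of \cite{LJ} sends $\be(r+\delta,g_t)$ bits in slots $T,\dots,2$ and the remainder in slot 1. Its cost $\bar J_T^{\text{constrained-erg}}$ is defined by minimizing over $\delta>0$. According to \cite[Theorem 5]{LJ}, its cost per slot tends to $\Ee(r)$. The proof there passes from an almost sure limit for $\beta_1$ to a bound on $\E[e^{\beta_1}]$, and this step cannot be repaired.

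\begin{proposition}\label{prop:erg}
For every $r>0$,
\[
\liminf_{T\to\infty}\frac1T\bar J_T^{\text{\rm constrained-erg}}(rT)>\Ee(r).
\]
This remains true if transmission stops as soon as the queue is empty.
\end{proposition}
\begin{IEEEproof} See Appendix \ref{app:erg}. \end{IEEEproof}

\subsection{The Margin Waterfilling Scheduler}

We propose the \emph{margin waterfilling} scheduler
\begin{equation}\label{eq:mw}
b_t^{\rm mw}(\beta,g)=\min\Big\{\beta,\ \frac{t-1}{t}\,\be\Big(\frac{\beta}{t-1}+\delta_{t-1},\,g\Big)\Big\},\qquad \delta_t=\log\frac{G_t}{\nu_\infty},
\end{equation}
for $t\ge2$, with $b_1^{\rm mw}=\beta$. Its expected cost is $\Jm_t$. It has no tuning parameter and does not depend on the initial pair $(B,T)$.

Since $\delta_t\downarrow0$, the scheduler is close to waterfilling at the remaining rate when $t$ is large. At high rates $W(x)\sim\nu_\infty e^x$, and the margin is exactly the one that turns \eqref{eq:mw} into \eqref{eq:relax}.

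\section{Asymptotic Optimality}

\subsection{Large $B$: The Boundary-relaxed Scheduler for General Fading}

We first extend \cite[Theorems 1 and 2]{LJ} to all feasible fading distributions.

\begin{theorem}\label{thm:relax}
Assume only that $\nu_1<\infty$.
\begin{enumerate}
\item[(a)] For all $B$ and $T$, $\bar U_T(B)\le\Jo_T(B)\le\Jr_T(B)\le\bar U_T(B)+T\nu_1$. For fixed $T$, $\Jr_T(B)-\bar U_T(B)\to0$ as $B\to\infty$.
\item[(b)] Let $t\ge2$, $w=G_{t-1}e^{\beta/(t-1)}$ and $\lambda=w\min\{1,(gw)^{-1/t}\}$. If $\lambda\ge4\nu_1$, then
\[
\big|\exp\big(b_t^{\rm opt}(\beta,g)-b_t^{\rm relax}(\beta,g)\big)-1\big|\le2\sqrt{\nu_1/\lambda}.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:relax}. \end{IEEEproof}

For fixed $t$ and $\beta\to\infty$, part (b) gives uniform convergence of the policy over any range $0<g\le o(e^\beta)$.

\subsection{Large $B+T$: Asymptotic Optimality of Margin Waterfilling}

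The next theorem assumes nothing beyond \eqref{eq:standing} and imposes no relation between $B$ and $T$.

\begin{theorem}\label{thm:all}
For all $B$ and $T$, $\Jm_T(B)\le\bar U_T(B)+T\nu_1$. As $B+T\to\infty$, both $\frac1T\Jm_T(B)$ and $\frac1T\Jo_T(B)$ equal
\begin{equation}\label{eq:formula}
\Ee(B/T)+(G_T-\nu_\infty)e^{B/T}+o(1).
\end{equation}
In the same limit, for every $\bar g<\infty$,
\[
\sup_{0<g\le\bar g}\big|b_T^{\rm mw}(B,g)-b_T^{\rm opt}(B,g)\big|\to0 .
\]
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:all}. \end{IEEEproof}

The error in \eqref{eq:formula} is additive, although the main terms may be exponentially large. For $B=rT$ the theorem shows that $\frac1T\Jo_T(rT)\to\Ee(r)$, so this part of \cite[Theorem 5]{LJ} is true.

\subsection{All $B$ and $T$: Bounded Total Energy Gap}

We now compare total energies, without dividing by $T$. Let
\[
\Gamma(r)=\sup_{T\ge1}\big[\Jm_T(rT)-\Jo_T(rT)\big].
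\]

\begin{theorem}\label{thm:gap}
\mbox{}
\begin{enumerate}
\item[(a)] If $g$ has a bounded density and $\E[\log^2g]<\infty$, then $\Gamma$ is bounded on $[r_0,\infty)$ for every $r_0>0$, and $\Gamma(r)\to0$ as $r\to\infty$.
\item[(b)] If $a(x)$ is non-decreasing on some interval $(0,x_0]$, then $\Gamma(r)\to0$ as $r\to0$.
\item[(c)] If $g$ or $\log g$ has a log-concave density, then both (a) and (b) apply, and
\[
\sup_{B>0,\ T\ge1}\big[\Jm_T(B)-\Jo_T(B)\big]<\infty .
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:gap}. \end{IEEEproof}

Part (a) covers every distribution allowed in \cite[Theorem 2]{LJ}, and its convergence is uniform in $T$. Part (c) covers truncated exponential fading, log-normal fading, and Nakagami-$m$ fading with $m>1$, which includes Rayleigh fading with two or more receive antennas. Theorem \ref{thm:log}(b) below shows that (a) fails if atoms are allowed.

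\section{Deadline Penalty}

This section compares the optimal energy with the ergodic bound \eqref{eq:ergbound}.

\subsection{Relative Behavior, Including Low SNR}

When $B/T\to0$ the energy itself can be small, and ratios are more informative than differences. The answer then depends on the upper tail of $g$, through the behavior of $W$ near zero.

\begin{theorem}\label{thm:ratio}
\mbox{}
\begin{enumerate}
\item[(a)] If $W(x\log\frac1x)/W(x)\to1$ as $x\to0$, then $\Jm_T(B)/\Jo_T(B)\to1$ as $B+T\to\infty$.
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] for every $B_0>0$, $\Jo_T(B)/\big(T\Ee(B/T)\big)\to1$ as $T\to\infty$, uniformly in $B\ge B_0$;
\item[(ii)] $W(2x)/W(x)\to1$ as $x\to0$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:ratio}. \end{IEEEproof}

The condition in (a) holds for every bounded $g$, because then $W(0+)>0$. Since $L'(x)=a(x)/x$, it also holds if $a(x)\log\log\frac1x\to0$. This is the case for exponential, gamma and log-normal tails. For a Pareto tail, $W(x)$ is a multiple of a power of $x$ near zero, and (ii) fails.

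\subsection{Fixed Rate Behavior}

\begin{theorem}\label{thm:log}
Fix $r>0$ and let $\sigma^2=\Var[\be(r,g)]\in(0,\infty]$.
\begin{enumerate}
\item[(a)] If $\Pr\{W(r)g=1\}=0$, then
\[
\lim_{T\to\infty}\frac{\Jo_T(rT)-T\Ee(r)}{\log T}=\lim_{T\to\infty}\frac{\Jm_T(rT)-T\Ee(r)}{\log T}=\frac{W(r)\sigma^2}{2p(r)} .
\]
\item[(b)] If $\Pr\{W(r)g=1\}>0$ and $\sigma<\infty$, then $\Jo_T(rT)-T\Ee(r)$ and $\Jm_T(rT)-\Jo_T(rT)$ are both $\Theta(\log T)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:log}. \end{IEEEproof}

For any fading distribution, part (a) applies at all but countably many rates.

\section{Conclusion}

Waterfilling at the remaining rate plus the margin $\log(G_{t-1}/\nu_\infty)$ is asymptotically optimal whenever the packet or the horizon is large. For log-concave fading it is within a constant amount of energy of the optimum for every packet size and deadline. This constant depends on the distribution, and we have not tried to optimize it.

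Two questions remain open. One is the exact coefficient of $\log T$ when the waterfilling cutoff is an atom. The other is to find a simple scheduler whose energy ratio tends to one for bounded $B$, large $T$ and heavy-tailed gains.

\appendices

\section{Proof of Proposition \ref{prop:erg}}\label{app:erg}

It suffices to treat the version that stops when the queue is empty. The variable $\be(r,g)$ is non-constant with mean $r$, so $e^r\E[e^{-\be(r,g)}]>1$. By continuity there is $\delta_0>0$ with $\gamma=e^r\E[e^{-\be(r+\delta_0,g)}]>1$.

Let $\delta\le\delta_0$. Then $\beta_1\ge rT-\sum_{t\ge2}\be(r+\delta_0,g_t)$. The expected cost of the last slot is thus at least $\nu_1(\gamma^{T-1}-1)$, which grows exponentially.

Let $\delta\ge\delta_0$, and fix $\theta$ with $r/(r+\delta_0)<\theta<1$. By the law of large numbers, the queue is empty after $\lfloor\theta T\rfloor$ slots with probability tending to one, uniformly in $\delta$. These slots carry $(r-o(1))T$ bits on average, so they cost at least $(\theta\Ee(r/\theta)-o(1))T$. Strict convexity gives $\theta\Ee(r/\theta)>\Ee(r)$.

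\section{Proof of Theorem \ref{thm:relax}}\label{app:relax}

From here on we write $X=1/g$ and $Y=\log g$. In this appendix $n=t-1$.

(a) Let $\Delta_t=\Jr_t-\bar U_t\ge0$, so that $\Delta_1=0$. Suppose that $\Delta_n\le n\nu_1$ and that $\Delta_n(\beta)\to0$ as $\beta\to\infty$. Let $u$ be the relaxed minimizer and $b=b_t^{\rm relax}$. Then $\Delta_t(\beta)$ is the mean of
\[
\kappa(b,g)+\Jr_n(\beta-b)-\kappa(u,g)-\bar U_n(\beta-u).
\]
If $0\le u\le\beta$, this equals $\Delta_n(\beta-u)$. If $u<0$, it is at most $X+\Delta_n(\beta)$, because $\kappa\ge-X$ and $\bar U_n$ is increasing. If $u>\beta$, it is at most $n\nu_1$, because $\bar U_n\ge-n\nu_1$. So it is always at most $X+n\nu_1$, and $\Delta_t\le t\nu_1$. For fixed $g$ and large $\beta$ the first case holds, and $\beta-u\to\infty$. The reverse Fatou lemma gives $\Delta_t(\beta)\to0$.

(b) Let $\epsilon=\sqrt{\nu_1/\lambda}\le\frac12$ and $z=\beta-u^+$. Then $\bar U_n'(z)=\lambda$, so $z=n\log(\lambda/G_n)>n\epsilon$. Hence $b=u^+<\beta$ and $Xe^b\ge\lambda$, with equality if $b>0$. Write $J=\Jo_n$. By convexity and (a),
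\begin{align*}
J'(z+)&\le\frac{J(z+n\epsilon)-J(z)}{n\epsilon}\le\frac{\lambda(e^\epsilon-1)+\nu_1}{\epsilon}\le\lambda(1+2\epsilon),\\
J'(z-)&\ge\frac{J(z)-J(z-n\epsilon)}{n\epsilon}\ge\frac{\lambda(1-e^{-\epsilon})-\nu_1}{\epsilon}\ge\lambda(1-2\epsilon).
\end{align*}
If $b^{\rm opt}>b$, optimality gives $Xe^{b^{\rm opt}}\le J'(z+)\le Xe^b(1+2\epsilon)$. If $b^{\rm opt}<b$, it gives $Xe^{b^{\rm opt}}\ge J'(z-)\ge Xe^b(1-2\epsilon)$.

\section{Auxiliary Lemmas}\label{app:aux}

We write $\E_t$ for expectation given $g_T,\dots,g_{t+1}$. The ``first'' $t$ with a property is the earliest one, that is, the largest. The symbols $K$ and $c$ denote positive constants that may change from line to line. They depend only on the fading distribution and on parameters declared fixed. Put
\begin{equation}\label{eq:h}
d_t=\log\frac{\nu_t}{\nu_\infty},\qquad w(x)=\nu_\infty e^x,\qquad h(x)=\log\frac{w(x)}{W(x)}=\E\log^+\frac{X}{W(x)}\in\Big[0,\frac{\nu_1}{W(x)}\Big].
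\end{equation}
Then $t\delta_t=d_1+\dots+d_t$, $d_t\downarrow0$, and $e^{d_t/t}=\E[e^{-(Y-\mu)/t}]$.

We follow a \emph{virtual queue} $q_t$, which may become negative. It is defined for any margins $m_t$, and $m_t=\delta_t$ unless we say otherwise. Let $q_T=B$, and for $t\ge2$ let
\[
x_t=\frac{q_t}{t-1}+m_{t-1},\qquad Z_t=\begin{cases}\be(x_t,g_t),&x_t>0,\\ x_t,&x_t\le0,\end{cases}\qquad q_{t-1}=q_t-\frac{t-1}{t}Z_t .
\]
Set $\xi_t=Z_t-x_t$, $N_t=\sum_{s=t+1}^T\xi_s/s$ and $y_t=q_t/t+m_t$. Substitution gives
\begin{equation}\label{eq:q}
\frac{q_t}{t}=\frac BT-\sum_{s=t+1}^T\frac{m_{s-1}}{s}-N_t,\qquad y_{t-1}=x_t-\frac{Z_t}{t}.
\end{equation}
For $m_t=\delta_t$ we also have
\begin{equation}\label{eq:y}
(t-1)x_t=ty_t-d_t,\qquad y_{t-1}=y_t-\frac{d_t+\xi_t}{t},\qquad \bar U_t(q_t)=tw(y_t)-t\nu_1 .
\end{equation}
In this case $q_t\le0$ implies $q_{t-1}\le0$, so the true queue under \eqref{eq:mw} is $\beta_t=q_t^+$.

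When $x_t>0$, define the price
\begin{equation}\label{eq:Pi}
\Pi_t=W(x_t)e^{-Z_t/t}\le\min\{W(x_t),w(y_{t-1})\}.
\end{equation}
Then $q_t-q_{t-1}=\log^+(\Pi_tg_t)$. Since $\kappa(b,g)\le bXe^b$, each bit sent in slot $t$ costs at most $\Pi_t$. When $q_1>0$ we put $\Pi_1=X_1e^{q_1}$ and $q_0=0$, so that the same two statements hold for $t=1$. A cost-to-go with no slots left is zero.

\begin{lemma}\label{lem:noise}
For any margins, $\E_t\xi_t=0$ and $|\xi_t|\le\bar\xi_t:=|Y_t-\mu|+\E|Y-\mu|$. Moreover, $\E_tf(\xi_t)\le\E f(Y-\mu)$ for every convex $f$. For $m_t=\delta_t$, we have $\E_tw(y_{t-1})\le w(y_t)$.
\end{lemma}
\begin{IEEEproof}
Given the past, $\xi_t$ is a centered, non-decreasing, 1-Lipschitz function of $Y_t$. This gives the first two claims. It also shows that $\zeta=Y_t-\mu-\xi_t$ is a centered non-decreasing function of $Y_t$. For convex Lipschitz $f$,
\[
\E_tf(\xi_t+\zeta)\ge\E_tf(\xi_t)+\E_t[f'(\xi_t+)\zeta]\ge\E_tf(\xi_t),
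\]
because non-decreasing functions of one variable have nonnegative covariance. Monotone approximation gives the general case. The last claim follows from \eqref{eq:y} with $f(u)=e^{-u/t}$.
\end{IEEEproof}

\begin{lemma}\label{lem:var}
Suppose that $V=\Var Y<\infty$.
\begin{enumerate}
\item[(a)] $d_t\asymp1/t$ and $\delta_t\asymp\log(et)/t$.
\item[(b)] $\Jm_T(B)\le KB$ whenever $B\le T$.
\item[(c)] Fix margins with $\sum_t|m_t|/t<\infty$, and let $B=rT$. Let $\tau^\circ$ be the first $t\ge1$ with $|q_t/t-r|>r/2$, or $0$ if there is none. Then $\sup_T\E\tau^\circ$ is bounded on $r\ge r_0$ for each $r_0>0$, and it tends to zero as $r\to\infty$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Dominated convergence gives $\E[e^{-\theta(Y-\mu)}]=1+\theta^2V/2+o(\theta^2)$ as $\theta\downarrow0$. Hence $d_t\sim V/(2t)$.

(b) The last slot costs at most $\beta_1w(y_1)$ on average over $g_1$. With \eqref{eq:Pi} and \eqref{eq:y}, this gives $\Jm_T(B)\le B\E\max_tw(y_t)\le KB\E\max_te^{-N_t}$. By Doob's $L^2$ inequality and Lemma \ref{lem:noise},
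\[
\E\max_te^{-2N_t}\le4\prod_{s\ge2}\E[e^{-2(Y-\mu)/s}]<\infty .
\]

(c) Let $u=r/12$, and let $t_0$ be the least $t\ge1$ with $\sum_{s=t+1}^\infty|m_{s-1}|/s\le r/4$. For $t\ge t_0$, the event $\tau^\circ\ge t$ forces $\max_{k\ge t}|N_k|>3u$. We use the argument of Hoffmann-J{\o}rgensen \cite{HJ}. If no increment exceeds $u$ in size, then $|N|\le2u$ when $|N|$ first exceeds $u$, and $N$ must afterwards move by more than $u$ again. Applying the Kolmogorov--Doob inequality twice, the second time conditionally, gives
\[
\Pr\{\tau^\circ\ge t\}\le\Big(\frac{V}{tu^2}\Big)^2+\sum_{s>t}\Pr\{\bar\xi_s>us\}.
\]
Summing over $t$ yields $\E\tau^\circ\le t_0-1+Kr^{-4}+Kr^{-2}$. Finally, $t_0$ is non-increasing in $r$ and equals 1 for large $r$.
\end{IEEEproof}

For $u,v>0$ define
\[
\kappa^*(v,g)=\max_{b\ge0}\{vb-\kappa(b,g)\}=\int_0^v\log^+(zg)\,dz,\qquad H(v)=\E\kappa^*(v,g),
\]
so that $H(W(x))=xW(x)-\Ee(x)$. With $b=\log^+(ug)$, let
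\[
\Phi(u,v,g)=\kappa(b,g)-vb+\kappa^*(v,g)=\int_u^v\big[\log^+(zg)-\log^+(ug)\big]dz .
\]
The integral form shows that
\begin{equation}\label{eq:Phi}
0\le\Phi(u,v,g)\le\tfrac12\max(u,v)\log^2(v/u)\,1\{\max(u,v)g>1\}.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $M_T,\dots,M_0$ be a positive martingale, with $M_T$ constant, $M_{t-1}$ a function of $g_T,\dots,g_t$, and $\kappa^*(M_{t-1},g_t)$ integrable. Then
\begin{equation}\label{eq:dual}
\Jo_T(B)\ge M_TB-\sum_{t=1}^T\E\kappa^*(M_{t-1},g_t).
\end{equation}
Suppose also that $M_T,\dots,M_1$ are bounded. Let $\tau$ be a stopping time such that $q_t>0$ for $t>\tau$ and $M_t=M_\tau$ for $t\le\tau$. Then, with $\Phi_t=\Phi(\Pi_t,M_{t-1},g_t)$,
\begin{equation}\label{eq:gap}
\Jm_T(B)-\Jo_T(B)\le\E\sum_{t>\tau}\Phi_t+\E\big[\Jm_\tau(q_\tau^+)+M_\tau q_\tau^-+\tau H(M_\tau)\big].
\end{equation}
\end{lemma}
\begin{IEEEproof}
For any scheduler, $\kappa(b_t,g_t)\ge M_{t-1}b_t-\kappa^*(M_{t-1},g_t)$ and $\E\sum_tM_{t-1}b_t=\E[M_0B]=M_TB$. This proves \eqref{eq:dual}. Next,
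\[
\Jm_T(B)\le\E\Big[\sum_{t>\tau}\kappa(q_t-q_{t-1},g_t)+\Jm_\tau(q_\tau^+)\Big],\qquad
M_TB=\E\Big[\sum_{t>\tau}M_{t-1}(q_t-q_{t-1})+M_\tau q_\tau\Big].
\]
The identity telescopes because $q_t$ and the event $\{t>\tau\}$ are known before $g_t$. The terms $t\le\tau$ of the sum in \eqref{eq:dual} add up to $\E[\tau H(M_\tau)]$. Subtracting \eqref{eq:dual} gives \eqref{eq:gap}.
\end{IEEEproof}

The last lemma concerns low rates. Suppose that $a\le\bar a$ on $(0,1]$, and let $Z=\be(x,g)$ with $x\le1$. For $z\ge0$, the number $x'=\E(Z-z)^+$ is either zero or satisfies $L(x')=L(x)-z$. Since $L'(u)=a(u)/u$ almost everywhere, it follows that
\begin{equation}\label{eq:excess}
\E(Z-z)^+\le xe^{-z/\bar a},\qquad \E(Z-z)^+\le\Pr\{Z>z\}\sup_{u\le x}a(u).
\end{equation}
In particular $V<\infty$ and $\E Z^2\le2\bar ax$. Also, for $|\theta|\le1/(2\bar a)$,
\begin{equation}\label{eq:mgf}
\log\E e^{\theta(Z-x)}\le\E[e^{\theta Z}-1-\theta Z]=\theta^2\int_0^\infty e^{\theta z}\E(Z-z)^+dz\le2\bar a\theta^2x .
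\end{equation}

\begin{lemma}\label{lem:low}
Suppose that $a$ is bounded on $(0,1]$, that $B>0$, and that $y=B/T+\delta_T$ is sufficiently small. Let $\tau$ be the first $t$ with $q_t\le0$ or $y_t\notin[y/2,2y]$. Then $x_t\in[y/4,4y]$ for $t>\tau$, and
\[
\tau\ge\frac cy\log\frac1y,\qquad\E\tau\le\frac Ky\log\frac1y,\qquad\E\Jm_\tau(q_\tau^+)\le K\min(B,1)\,y^c .
\]
\end{lemma}
\begin{IEEEproof}
For $t>\tau$ we have $\delta_t<y_t\le2y$. Lemma \ref{lem:var}(a) then gives the lower bound on $\tau$, and \eqref{eq:y} gives the range of $x_t$. By \eqref{eq:q}, $q_\tau\le\tau y_\tau\le4y\tau\le\tau$.

Let $\mathcal A$ be the event $y_\tau\notin[y/2,2y]$. Since $\sum_{s>\tau}d_s/s\le K/\tau\le y/4$, this event implies $|N_\tau|>y/4$. By \eqref{eq:mgf}, the stopped martingale satisfies $\E e^{\pm\theta N_{t\vee\tau}}\le e^{K\theta^2y/t}$ for $0\le\theta\le ct$. Take $\theta$ to be a small multiple of $t$. Doob's inequality gives
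\[
\Pr\{\mathcal A,\ \tau\ge t\}\le2e^{-cty}.
\]
With the lower bound on $\tau$, this yields $\Pr(\mathcal A)+y\E[\tau;\mathcal A]\le Ky^c$.

Outside $\mathcal A$ we have $q_\tau\le0$. Then $\delta_\tau\ge y/2$, so $\tau\le(K/y)\log(1/y)$. This bounds $\E\tau$. Finally, $q_\tau^+\le\min(B,4y\tau)1_{\mathcal A}$, and Lemma \ref{lem:var}(b) gives the last claim.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:all}}\label{app:all}

\emph{One-step bounds.} For real $x$ let $\psi(x)=\Ee(x^+)+\nu_1-w(x)$. The main term of \eqref{eq:formula} is $\bar U_T(B)/T+\psi(B/T)$. For $x>0$ we have $Xe^{\be(x,g)}=\max(X,W(x))$, and so $\psi(x)=\E\max(X,W(x))-w(x)$. Jensen's inequality and $W\le w$ give $0\le\psi(x)\le\E(X-w(x))^+$. Hence $\psi(x)\to0$ as $x\to\infty$.

Telescoping gives $\Jm_T(B)-\bar U_T(B)=\sum_t\E R_t$, where $R_1=\nu_1(1-e^{q_1})^+$ and
\[
R_t=\E_t\big[\kappa(b_t^{\rm mw},g_t)+\bar U_{t-1}(q_{t-1})\big]-\bar U_t(q_t),\qquad t\ge2 .
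\]
By \eqref{eq:y} and Lemma \ref{lem:noise},
\[
R_t\le\E_t\big[X_te^{(t-1)Z_t^+/t}-w(y_{t-1})\big].
\]
If $x_t\le0$, this is at most $\psi(x_t)\le\nu_1$. If $x_t>0$, it equals $\E_t[e^{-Z_t/t}(\max(X_t,W(x_t))-w(x_t))]$, and therefore
\begin{equation}\label{eq:R}
R_t\le\min\big\{\E_t(X_t-w(x_t))^+,\ \ \psi(x_t)+w(x_t)x_t/t\big\}.
\end{equation}
In all cases $R_t\le\nu_1$, which is the first claim of the theorem.

For the other claims it suffices to consider sequences along which $B/T\to r\in[0,\infty]$. Let $S$ be uniform on $\{1,\dots,T\}$ and independent of the gains. Then $(\Jm_T-\bar U_T)/T=\E R_S$.

\emph{The case $r=\infty$.} By \eqref{eq:y},
\[
\E|y_S-y_T|\le\frac1T\sum_t\sum_{s>t}\frac{d_s+\E|\xi_s|}{s}\le d_1+\E|Y-\mu| .
\]
Thus $y_S\to\infty$ in probability. The first bound in \eqref{eq:R} and the formula for $R_1$ give $\limsup\E R_S\le0$. Since $\bar U_T\le\Jo_T\le\Jm_T$, this proves \eqref{eq:formula}.

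For the policy we may assume $T\ge2$. In Theorem \ref{thm:relax}(b), $\lambda\to\infty$ uniformly for $g\le\bar g$. Also, $|b_T^{\rm mw}-b_T^{\rm relax}|\le h(x_T)\to0$. The policy claim follows.

\emph{The case $r<\infty$.} Now $T\to\infty$. Fix $\epsilon\in(0,1)$ and let $t\ge\epsilon T$. Truncating each $\xi_s$ at level $k$ and recentering gives
\[
\E|y_t-y_T|\le\frac{k}{\sqrt t}+\big(d_t+2\E[\bar\xi_2;\bar\xi_2>k]\big)\log\frac1\epsilon .
\]
Hence $y_S\to r$ and $x_S\to r$ in probability. The second bound in \eqref{eq:R}, its counterpart for $x_t\le0$, and $R_S\le\nu_1$ give $\limsup\E R_S\le\psi(r)$. So $\limsup\Jm_T(B)/T\le\Ee(r)$. With \eqref{eq:ergbound} and $G_T\to\nu_\infty$, this proves \eqref{eq:formula}.

In particular, the convex functions $x\mapsto\Jo_n(nx)/n$ converge to $\Ee$. So the one-sided derivatives of $\Jo_n$ at $z_n$ tend to $W(r)$ whenever $z_n/n\to r$. For $r=0$ this holds with $W(0):=W(0+)=\operatorname{ess\,inf}X$, because $\Jo_n(z)\ge W(0)z$.

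The optimality condition reads $b_T^{\rm opt}=\min\{B,\log^+(\lambda g)\}$, where $\lambda$ is a subgradient of $\Jo_{T-1}$ at $B-b_T^{\rm opt}$ (the right derivative if this point is 0). As $\lambda\le(\Jo_{T-1})'(B+)$, the action is bounded for $g\le\bar g$. Hence $\lambda\to W(r)$ uniformly on this range. Both policies therefore equal $\min\{B,\log^+(W(r)g)\}+o(1)$ there.

\section{Proof of Theorem \ref{thm:gap}}\label{app:gap}

In both (a) and (b) we apply \eqref{eq:gap} to the martingale obtained by removing the drift from the scheduler's own water level. Given $\tau$ and a function $\tilde L$ on $\mathbb R$, put $\Lambda_t=e^{\tilde L(y_t)}$ and $M_T=\Lambda_T$. For $t>\max(\tau,1)$ put
\[
\epsilon_t=\log\frac{\E_t\Lambda_{t-1}}{\Lambda_t},\qquad M_{t-1}=\Lambda_{t-1}\exp\Big(-\sum_{s\ge t}\epsilon_s\Big),
\]
and keep $M$ constant after $\tau$. By \eqref{eq:q} and \eqref{eq:Pi},
\begin{equation}\label{eq:logratio}
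\log\frac{M_{t-1}}{\Pi_t}=\tilde L\Big(x_t-\frac{Z_t}t\Big)-L(x_t)+\frac{Z_t}t-\sum_{s\ge t}\epsilon_s .
\end{equation}
The functions below have locally Lipschitz first derivatives, and second derivatives are understood almost everywhere.

\subsection*{Part (a)}

Fix $\rho=r_0/2$, and let $B=rT$ with $r\ge r_0$. Let $\tau$ be the first $t\ge1$ with $q_t<\rho t$, or 0 if there is none. Then $\tau\le\tau^\circ$. For $t>\max(\tau,1)$ we have $y_t\ge\rho$ and $\rho\le x_t\le2y_t$.

On $[\rho,\infty)$ the function $h$ is bounded by \eqref{eq:h}, so $W(x)\asymp e^x$. We have $h'=1-1/p$ and $h''=p'/p^2$, with $p\ge p(\rho)>0$. Markov's inequality gives $1-p\le\nu_1/W$, and the bounded density gives $p'\le K/W$. Thus $h$ can be extended from $[\rho,\infty)$ to $\mathbb R$ so that
\[
|h(x)|+|h'(x)|+|h''(x)|\le K\min(1,e^{-x}).
\]
Take $\tilde L(x)=x-\mu-h(x)$ with this extension. Then $e^{\tilde L}=w-\chi$, where $\chi=w(1-e^{-h})$ has bounded first and second derivatives.

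\emph{The drift.} Let $t>\max(\tau,1)$. By \eqref{eq:y} and Taylor's formula, $|\E_t\chi(y_{t-1})-\chi(y_t)|\le K/t^2$. To treat $w$, write $x=x_t$, $h=h(x)$ and $A=\log^+(X_t/W(x))$. Then $\E_tA=h$, $AZ_t=0$, and $x+Y_t-\mu=h+Z_t-A$. Hence
\begin{align*}
0\le\frac{w(y_t)-\E_tw(y_{t-1})}{w(x)}&=\E_te^{-(h+Z_t-A)/t}-\E_te^{-Z_t/t}\\
&=(1-e^{-h/t})(1-\E_te^{-Z_t/t})+\big(e^{-h/t}\E_te^{A/t}-1\big).
\end{align*}
The first term is at most $hx/t^2$. Since $e^{A/t}\le1+A/t+(e^A-1)/t^2$, the second is at most $\E_t[e^A-1]/t^2\le\nu_1/(W(x)t^2)$. It follows that $|\E_t\Lambda_{t-1}-\Lambda_t|\le K(1+y_t)/t^2$. Both $\Lambda_t$ and, by Jensen's inequality, $\E_t\Lambda_{t-1}$ are at least $ce^{y_t}$. Therefore
\begin{equation}\label{eq:eps}
|\epsilon_t|\le Ke^{-3y_t/4}/t^2 .
\end{equation}

\emph{The running terms.} By \eqref{eq:eps}, $M_{t-1}$ and $\Pi_t$ are at most $Ke^{y_{t-1}}$. The right side of \eqref{eq:logratio} equals $h(x_t)-h(y_{t-1})-\sum_{s\ge t}\epsilon_s$, and
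\[
|h(x_t)-h(y_{t-1})|\le K\min(1,e^{-y_{t-1}})Z_t/t .
\]
By \eqref{eq:Phi} and the Cauchy--Schwarz inequality,
\[
\Phi_t\le\frac{K}{t^2}e^{-|y_{t-1}|}Z_t^2+\frac Kt\sum_{s\ge t}\frac{e^{y_{t-1}-3y_s/2}}{s^2}.
\]
Here $Z_t\le2(|y_{t-1}|+|Y_t-\mu|)$ by \eqref{eq:Pi}. Since $e^{y_t}$ is a supermartingale and $\{t>\tau\}\subset\{s>\tau\}$,
\[
\E[e^{y_{t-1}-3y_s/2};t>\tau]\le\E[e^{-y_s/2};s>\tau]\le\E e^{-|y_s|/2}.
\]
Consequently
\begin{equation}\label{eq:eta}
\E[\Phi_t;t>\tau]\le\frac{K\eta(r)}{t^2},\qquad\text{where}\quad\eta(r)=\sup_T\max_{1\le s,k\le T}\E\big[e^{-|y_s|/2}(1+Y_k^2)\big].
\end{equation}
By \eqref{eq:y}, $\E(y_s-r)^2\le K$. So $\eta$ is bounded, and $\eta(r)\to0$ as $r\to\infty$.

If $\tau=0$, complete the martingale with $M_0=M_1X_1/\nu_1$. Since $\Pi_1=w(y_1)X_1/\nu_1$, we have $\log(M_0/\Pi_1)=-\sum_{s\ge1}\epsilon_s$ with $\epsilon_1:=h(y_1)$. This $\epsilon_1$ obeys \eqref{eq:eps}. Thus $\E_1\Phi_1\le Ke^{y_1}(\sum_s\epsilon_s)^2$, and \eqref{eq:eta} holds for $t=1$ by the same argument.

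\emph{The terminal term.} It vanishes if $\tau=0$. Otherwise $M_\tau\le Ke^{q_\tau/\tau}\le K$, so $M_\tau q_\tau^-+\tau H(M_\tau)\le K\tau$. By Theorem \ref{thm:all}, $\Jm_\tau(q_\tau^+)\le\tau\nu_1e^\rho$. Altogether,
\[
\Gamma(r)\le K\eta(r)+K\sup_T\E\tau^\circ ,
\]
and Lemma \ref{lem:var}(c) completes the proof.

\subsection*{Part (b)}

The hypothesis implies that $a$ is bounded on $(0,1]$. Let $y=B/T+\delta_T$ be small, and take $\tau$ from Lemma \ref{lem:low}. We abbreviate $W=W(y)$, $p=p(y)$ and $a=a(y)=y/p$.

Near zero, $p(x)$ is non-decreasing and $p(x)/x$ is non-increasing. So $p(\cdot)$ is locally Lipschitz there, with $0\le p'(x)\le p(x)/x$. For each fixed $k$, the values of $p(\cdot)$, $a(\cdot)$ and $W(\cdot)$ on $[y/k,ky]$ are within constant factors of $p$, $a$ and $W$. Moreover, $W(ky)\ge Wk^a$ for fixed $k\ge1$.

Let $\tilde L=L$ on $[y/4,4y]$. On each side of this interval, let $\tilde L'$ fall linearly to zero over a length $y$ and vanish beyond. Then, on all of $\mathbb R$,
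\[
|\tilde L-L(y)|\le Ka,\qquad|\tilde L'|\le\frac Kp,\qquad|\tilde L''|+(\tilde L')^2\le\frac K{py}.
\]

\emph{The running terms.} For $t>\tau$ we have $t\ge c/y$ and $\E_t\xi_t^2\le\E_tZ_t^2\le Ky$. Taylor's formula gives
\[
|\epsilon_t|\le K\Big(\frac{d_t}{pt}+\frac{d_t^2+y}{pyt^2}\Big)\le\frac K{pt^2},\qquad\sum_{s\ge t}|\epsilon_s|\le\frac K{pt}\le Ka .
\]
Hence $M_{t-1}$ and $\Pi_t$ are at most $We^{Ka}\le W(ky)$, for a constant $k$. By \eqref{eq:logratio}, $|\log(M_{t-1}/\Pi_t)|\le K(1+Z_t)/(pt)$. Now \eqref{eq:Phi} gives
\[
\E_t\Phi_t\le KW\,\frac{p(ky)+\E_tZ_t^2}{p^2t^2}\le\frac{KW}{pt^2}.
\]
The sum over $t\ge c/y$ is at most $KWa$.

\emph{The terminal term.} By \eqref{eq:excess}, $\E_tq_{t-1}^-\le a(4y)\E_t1\{q_{t-1}<0\}$ for $t>\tau$. The events $\{t>\tau,\,q_{t-1}<0\}$ are disjoint, so $\E[M_\tau q_\tau^-]\le KWa$. Also,
\[
H(M_\tau)\le H(W(ky))=\int_0^{ky}W(u)a(u)\,du\le KyWa .
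\]
With Lemma \ref{lem:low}, inequality \eqref{eq:gap} becomes
\[
\Jm_T(B)-\Jo_T(B)\le KWa\log(1/y)+Ky^c .
\]
The right side tends to zero with $y$, because
\[
\tfrac12Wa\log(1/y)\le\int_y^{\sqrt y}W(u)a(u)\frac{du}u=W(\sqrt y)-W(y)\to0 .
\]

Let $B=rT$. For $T\ge T_0$ we have $y\le r+\delta_{T_0}$. For $T<T_0$ and $r\le1$, the gap is at most $KrT_0$ by Lemma \ref{lem:var}(b). Letting $r\to0$ and then $T_0\to\infty$ proves (b).

\subsection*{Part (c)}

A log-concave density has a non-decreasing hazard rate. If $g$ has a non-decreasing hazard rate, then so does $Y$. In both cases, therefore, $\E[Y-z\mid Y>z]$ is non-increasing in $z$. Its value at $z=-L(x)$ is $a(x)$, so $a$ is non-decreasing. By \eqref{eq:excess}, $V<\infty$.

An integrable log-concave function is bounded. If $Y$ has a log-concave density $f$, then the density of $g$ at $e^z$ is $e^{-z}f(z)$. This is log-concave in $z$, with integral $\nu_1$. So $g$ has a bounded density in both cases. Parts (a) and (b) now bound $\Gamma$ on $(0,\infty)$.

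\section{Proof of Theorem \ref{thm:ratio}}\label{app:ratio}

Along sequences with $B/T$ bounded away from zero, the limits in (a) and (b)(i) follow from Theorem \ref{thm:all} and \eqref{eq:ergbound}. To prove these limits in general, we may thus assume that $T\to\infty$ and $B/T\to0$.

The hypothesis of (a) implies (ii). By concavity $a(x)\le2(L(x)-L(x/2))$, so (ii) implies $a(x)\to0$. It follows that, as $x\to0$, $W(kx)\sim W(x)$ for each $k>0$, $x^c=o(W(x))$ for each $c>0$, and $\Ee(x)\sim xW(x)$.

We need one more lower bound, which holds for every distribution. For $\epsilon>0$ and $\lambda=W(\epsilon/T)$, Jensen's inequality gives
\begin{equation}\label{eq:min}
\Jo_T(B)\ge B\E\min_tX_t\ge B\lambda\E\exp\Big(-\sum_t\log^+(\lambda g_t)\Big)\ge Be^{-\epsilon}W(\epsilon/T).
\end{equation}

\emph{Part (a).} Let $u=\max(B,1)/T$. Using \eqref{eq:ergbound} for $B\ge1$ and \eqref{eq:min} for $B<1$, we get $\Jo_T(B)\ge(1-o(1))BW(u)$. By \eqref{eq:Pi} and Lemma \ref{lem:low},
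\[
\Jm_T(B)\le B\big[W(4y)+Ky^c\big],\qquad y=B/T+\delta_T\le Ku\log(1/u).
\]
By hypothesis this is at most $(1+o(1))BW(u)$.

\emph{Part (b), (i) implies (ii).} Fix $B$ and take $\epsilon=3B$ in \eqref{eq:min}. Since $T\Ee(B/T)\le BW(B/T)$, we get
\[
\limsup_{T\to\infty}\frac{W(3B/T)}{W(B/T)}\le e^{3B}.
\]
For each small $x$ there is a $T$ with $B/T\le x$ and $2x\le3B/T$. Hence $\limsup_{x\to0}W(2x)/W(x)\le e^{3B}$. Now let $B\to0$.

\emph{Part (b), (ii) implies (i).} Use the margins $m_t=1/t$. Then $y_t=(q_t+1)/t$ is a martingale starting from $y=(B+1)/T\to0$, and $x_t=ty_t/(t-1)$. Fix $z_0\le\frac14$ such that $a\le\frac12$ on $(0,2z_0]$. For $y\le z\le z_0$, let $\tau_z$ be the first $t$ with $q_t\le0$ or $y_t>z$. It exists because $q_t>0$ implies $y_t>1/t$.

By \eqref{eq:excess}, $\E_t[q_{t-1}+1;\,q_{t-1}\le0]\ge0$ for $t>\tau_z$. Thus $\E[y_{\tau_z};q_{\tau_z}\le0]\ge0$, and optional stopping gives $\Pr\{q_{\tau_z}>0\}\le y/z$. In particular, $y^*=\max_{t>\tau_{z_0}}y_t$ satisfies $y^*\le z_0$ and $\Pr\{y^*>z\}\le y/z$.

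Run \eqref{eq:mw} with these margins until $\tau_{z_0}$, and with the margins $\delta_t$ afterwards. At the switch, the remaining rate is at most $2z_0$. By \eqref{eq:Pi} and Lemma \ref{lem:var}(b),
\[
\Jo_T(B)\le B\E W(2y^*)+KBy/z_0 .
\]
The ratio $W(2y^*)/W(y)$ tends to one in probability. It is uniformly integrable, because $a\le\frac12$ bounds it by $(2y^*/y)^{1/2}$. Hence $\Jo_T(B)\le(1+o(1))BW(y)$. For $B\ge B_0$ we have $BW(y)\sim T\Ee(B/T)$, and \eqref{eq:ergbound} completes the proof.

\section{Proof of Theorem \ref{thm:log}}\label{app:log}

Write $\lambda=W(r)$, $p=p(r)$, $p_+=p_+(r)$ and $Z^0=\be(r,g)$. Note that $\sigma<\infty$ if and only if $V<\infty$.

\subsection*{Lower Bound}

Fix a bounded function $\phi$ with $\E\phi(g)=0$, and an integer $t_1>2\sup|\phi|$. Let $M_T=\lambda$ and $M_{t-1}=M_t(1-\phi(g_t)/t)$ for $t\ge t_1$, and keep $M$ constant afterwards. We have
\[
\kappa^*(v,g)=\kappa^*(\lambda,g)+(v-\lambda)Z^0+\Phi(\lambda,v,g).
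\]
So \eqref{eq:dual} and independence give
\[
\Jo_T(rT)-T\Ee(r)\ge\sum_{t=t_1}^T\frac{\lambda\E[\phi Z^0]}t-\sum_{t=1}^T\E\Phi(\lambda,M_{t-1},g_t).
\]

For $t\ge t_1$, the variable $\ell_t=\log(M_{t-1}/\lambda)$ is a sum over $s\ge t$ of independent terms of size $O(1/s)$ and mean $O(1/s^2)$. Thus $\E\ell_t^2\le\E[\phi^2]/t+O(t^{-2})$. Hoeffding's inequality gives $\Pr\{|\ell_t|>z\}\le Ke^{-ctz^2}$.

Fix $\eta>0$ and apply \eqref{eq:Phi}. The event $|\ell_t|>\eta$ contributes $O(e^{-ct})$. On its complement, use $\ell_t=\ell_{t+1}+O(1/t)$ and the independence of $\ell_{t+1}$ and $g_t$. This gives
\[
\E\Phi(\lambda,M_{t-1},g_t)\le\frac{\lambda e^\eta\Pr\{\lambda e^\eta g>1\}\E[\phi^2]}{2t}+O(t^{-3/2}).
\]
The terms with $t<t_1$ are $O(1)$. Let $T\to\infty$ and then $\eta\to0$. Finally, take $\phi=(Z^0\wedge k-\E[Z^0\wedge k])/p_+$ and let $k\to\infty$. We obtain
\begin{equation}\label{eq:lower}
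\liminf_{T\to\infty}\frac{\Jo_T(rT)-T\Ee(r)}{\log T}\ge\sup_\phi\lambda\Big(\E[\phi Z^0]-\frac{p_+}2\E[\phi^2]\Big)\ge\frac{\lambda\sigma^2}{2p_+}.
\end{equation}
This proves (a) when $\sigma=\infty$. From now on $\sigma<\infty$.

\subsection*{A Family of Schedulers}

Fix $\alpha\in\mathbb R$ and use the margins $m_t=\delta_t+\alpha/\sqrt t$. Let $\tau=\max(\tau^\circ,t_2)$, where the constant $t_2\ge1$ is so large that $x_t\in[r/4,4r]$ for $t>\tau$. Let $\bar J_T^\alpha$ be the cost of running \eqref{eq:mw} with these margins until $\tau$, and with the margins $\delta_t$ afterwards. Thus $\bar J_T^0=\Jm_T(rT)$.

By Lemma \ref{lem:var}(c), $\E\tau\le K$. Also $q_\tau\le3r\tau$, and
\[
\E q_\tau^-\le\sum_t\E\big(\be(4r,g)-rt/2\big)^+\le K .
\]
By Theorem \ref{thm:all}, the expected cost after $\tau$ is at most $\nu_1e^{3r}\E\tau$. Before that, truncation at the true queue can occur only in slot $\tau+1$, where it saves energy at most $W(4r)$. The definition of $\Phi$ therefore gives
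\[
\bar J_T^\alpha-T\Ee(r)=\E\sum_{t>\tau}\Phi(\Pi_t,\lambda,g_t)+O(1).
\]

For $t>\tau$,
\[
\big|\Phi(\Pi_t,\lambda,g_t)-\Phi(W(x_t),\lambda,g_t)\big|=\Big|\int_{Z_t-Z_t/t}^{Z_t}(X_te^b-\lambda)\,db\Big|\le\frac{KZ_t}t\Big(|x_t-r|+\frac{Z_t}t\Big).
\]
By \eqref{eq:q}, $\E(x_t-r)^2\le K/t$, so these errors have summable means. The conditional mean of $\Phi(W(x_t),\lambda,g_t)$ is $D(x_t)$, where $D(x)=\Ee(x)-\Ee(r)-\lambda(x-r)$. Hence
\begin{equation}\label{eq:D}
\bar J_T^\alpha-T\Ee(r)=\sum_t\E[D(x_t);t>\tau]+O(1).
\end{equation}
On $[r/4,4r]$ we have $D(x)\le K(x-r)^2$, so the $t$-th term is at most $K/t$. Moreover, $D(r+z)\sim\lambda z^2/(2p_+)$ as $z\downarrow0$, and $D(r+z)\sim\lambda z^2/(2p)$ as $z\uparrow0$.

Now let $t\to\infty$ and $T/t\to\infty$. By \eqref{eq:q},
\[
\sqrt t\,(x_t-r)=-\sqrt t\,N_t-\alpha+o(1)\quad\text{in }L^2 .
\]
The conditional variance $\E_s\xi_s^2$ is a function of $x_s$ that is bounded by $V$ and continuous at $r$. Thus $t\sum_{s>t}\E_s[\xi_s^2]/s^2\to\sigma^2$ in $L^1$. The conditional Lindeberg condition holds because $|\xi_s|\le\bar\xi_s\in L^2$. Under these two conditions, the martingale central limit theorem \cite[Corollary 3.1]{HH} states that $\sqrt t\,N_t$ converges in law to $\sigma\zeta$, with $\zeta$ standard normal. The second moments also converge, so the squares are uniformly integrable. Since $\Pr\{\tau\ge t\}\to0$, we conclude that
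\[
t\,\E[D(x_t);t>\tau]\to F(\alpha):=\frac\lambda2\E\Big[\frac{((\sigma\zeta-\alpha)^+)^2}{p_+}+\frac{((\sigma\zeta-\alpha)^-)^2}{p}\Big].
\]
Summing in \eqref{eq:D} gives $\bar J_T^\alpha-T\Ee(r)=(F(\alpha)+o(1))\log T$.

If $p=p_+$, then $F(0)=\lambda\sigma^2/(2p)$. This matches \eqref{eq:lower} and proves (a).

If $p<p_+$, then $F'(0)=\lambda\sigma\E[\zeta^+](1/p-1/p_+)>0$. So $F(\alpha)<F(0)$ for some $\alpha<0$. Since $\Jo_T(rT)\le\bar J_T^\alpha$, this and \eqref{eq:lower} prove (b).

\end{document}
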